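\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Extinction Time, Exit Measure and Critical Community Size for Poisson driven Endemic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the SIR model with demography, or the SIRS model, in a community of size $N$. Let $\eps$ be the ratio of the infectious period to the duration of life, or of immunity. We determine when and where an endemic infection dies out as $\eps\to0$ and $N\to\infty$ jointly, which is the setting of Bartlett's problem of the critical community size. One explicit formula gives the mean extinction time up to a factor $\exp(O(N\eps^3)+o(1))$, for all $N\ge\eps^{-3/2}\log^5(1/\eps)$. When $N\eps^2$ has a finite limit, the rescaled extinction time converges to the explosion time of an explicit diffusion on the half line. We deduce the critical community size with its exact constant, and the leading term of the large deviation exponent. If $\eps\log^6N\to0$, the number of susceptibles at extinction is asymptotically Gaussian, centered at the herd immunity threshold.
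\end{abstract}

\noindent{\bf AMS subject classification:} 60F05, 60F10, 60J27, 92D30.

\noindent{\bf Keywords:} Poisson process, Extinction time, Critical community size, Averaging.

\section{Introduction}

We study the numbers $S(t)$ of susceptible and $I(t)$ of infectious individuals in the SIR model with demography,
\begin{equation}\label{model}
\begin{aligned}
I(t)&=I(0)+P_1\Big(\frac RN\int_0^tSI\,ds\Big)-P_2\Big(\int_0^tI\,ds\Big),\\
S(t)&=S(0)-P_1\Big(\frac RN\int_0^tSI\,ds\Big)+P_3(\eps Nt)-P_4\Big(\eps\int_0^tS\,ds\Big).
\end{aligned}
\end{equation}
The $P_j$ are independent Poisson processes of rate one, $R>1$ is the basic reproduction number, the unit of time is the mean infectious period, and $1/\eps$ is the mean lifetime. We treat at the same time the SIRS model, in which $S+I\le N$ and the last two terms are replaced by $P_3(\eps\int_0^t(N-S-I)ds)$. In both cases the deterministic model has a stable endemic equilibrium $(N/R,n)$, with $n\sim N\eps(1-1/R)$. The random process nevertheless hits the characteristic boundary $\{I=0\}$, at a time $\tau$.

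For fixed $\eps$ and $N\to\infty$, this is a problem of large deviations. The time $\tau$ grows like $e^{NV}$, where $V$ is the value of a control problem \cite{PS17,BP}, which has been studied numerically and near $R=1$ \cite{KM}. According to Pardoux and Samegni-Kepgnou \cite{PS18}, whose paper is our starting point, the boundary is then reached near the disease free equilibrium $S=N$.

For childhood diseases, however, $\eps$ is smaller than $10^{-3}$, and a large town has only a few hundred infectives. Bartlett \cite{Bar} observed that measles persists only above a \emph{critical community size} of a few hundred thousand inhabitants. Deriving such a threshold from \eqref{model} is an old problem, in which $\eps\to0$ and $N\to\infty$ together; see the discussions in \cite{DH,Five}. Normal approximations of the quasi-stationary law \cite{Nas,AB,BP} suggest a critical size of order $\eps^{-2}$. They lead to an extinction time which grows like $e^{\kappa/2}$, where $\kappa\sim(R-1)N\eps^2$, but approximations of this kind are known to be unreliable \cite{CT}. A formal treatment of the diffusion approximation is given in \cite{HG}. Precise formulae for fixed parameters exist for one dimensional models \cite{AD,CCM} and for some multitype models \cite{BC,Cl}. A different joint limit, with separate outbreaks caused by imported cases, is treated in \cite{BBT}. We know of no theorem which determines $\tau$ at the critical scale.

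The purpose of this paper is to solve this problem. With an explicit function $m$, defined in \eqref{defm}, we prove that
\[
\E\tau=n\,m(\kappa)\,e^{O(N\eps^3)+o(1)}\qquad\text{as $\eps\to0$, uniformly in }N\ge\eps^{-3/2}\log^5(1/\eps).
\]
Thus we have an equivalent of $\E\tau$ below, at and above the critical scale, as long as $N\ll\eps^{-3}$, and we obtain the limit law of $\tau$ in the same range. For all larger $N$ we have an equivalent of $\log\E\tau$. The same constant $c_*\approx1.68$ appears on both sides of the transition: $\E\tau\sim c_*n$ when $\kappa\to0$, and $\log(\E\tau/n)\sim c_*\kappa$ when $\kappa\to\infty$. In particular the exponent $\kappa/2$ is incorrect. We also show that $S(\tau)$ is asymptotically Gaussian around $N/R$ whenever $\eps\log^6N\to0$. The exit point of \cite{PS18} can therefore be seen only in populations larger than any power of $1/\eps$.

For small $\eps$ the deterministic model is a weakly damped conservative oscillator \cite{SS}, and we average over its orbits. This idea is classical, see Chapter 8 of \cite{FW}, as is the use of perturbed test functions \cite{Ku}. Averaging was applied to linearized epidemic models in \cite{BG}, and formally to extinction in the Lotka--Volterra model in \cite{PK}. The usual theorems hold on bounded time intervals and away from the boundary, so two more steps are needed. First we carry the averaging to second order inside exponentially growing test functions, uniformly in $\kappa$. A reflection symmetry removes the first correction. Second, near the boundary, where the period diverges and the jumps are not small compared with $I$, we use Lyapunov functions for the jump process itself.

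Section \ref{s2} fixes the notation and Section \ref{s3} introduces the averaged diffusion. Section \ref{s4} contains the lemmas. The main results are proved in Section \ref{s5} for the extinction time and in Section \ref{s6} for the exit position. Section \ref{s7} applies them to the critical community size.

\section{Notation and the standing assumption}\label{s2}

Let $\alpha=1$ in model \eqref{model} and $\alpha=(1+\eps)^{-1}$ in the SIRS model. We set
\[
n=\alpha N\eps\frac{R-1}{R},\quad \omega=\sqrt{(R-1)\eps},\quad \kappa=n(\eps+\alpha\omega^2),\quad k=1+\kappa,\quad \ell=n\omega,\quad \nu=N\eps^3 .
\]
Then $\kappa=(R-1)N\eps^2$ in model \eqref{model}, and the same holds up to a factor $1+O(\eps)$ in the SIRS model. Moreover
\[
\ell\asymp N\eps^{3/2},\qquad \kappa\asymp\ell\omega,\qquad \nu\asymp\ell\omega^3\asymp\kappa\eps .
\]
We describe a state by $u=(RS/N-1)/\omega$ and $y=I/n$, and we define
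\[
H=\frac{u^2}2+y-1-\log y,\qquad a=e^{1-y-u^2/2},\qquad Z=e^{-H}=ya .
\]
Note that $y+u^2\le C(1+H)$.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $R>1$ is fixed, $\eps\to0$ along a sequence, and $N=N(\eps)$ satisfies $N\eps^{3/2}\ge\log^5(1/\eps)$.
\item The initial state is deterministic, and its energy $H$ tends to some $h_0\in[0,\infty)$.
\end{enumerate}
\end{assumption}

This assumption is in force in the whole paper. The state nearest to the endemic equilibrium corresponds to $h_0=0$. In the lemmas the initial state is the one specified there, and the terms $o(1)$ are uniform with respect to it. Constants $c,C,p$ do not depend on $\eps$, $N$ or the state. Inequalities are claimed for $\eps$ small enough, and we pass freely to subsequences.

Let $X_t$ be the pair $(u,y)$ at time $nt$, and let $\cL$ be the generator of $X$. All stopping times other than $\tau$ refer to $X$. Write $\Sigma_j$ for the set of states with $S+I\le jN$. On $\Sigma_3$ we have $0\le1+\omega u\le3R$ and $\omega^2y\le C$, and the jumps of $X$ are
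\begin{equation}\label{jumps}
\begin{array}{lll}
(-\alpha\omega,1)/n&\text{at rate }n^2y(1+\omega u)&\text{(infection)},\\
(0,-1)/n&\text{at rate }n^2y&\text{(removal)},\\
(\pm\alpha\omega,0)/n&\text{at a total rate at most }Cn^2.&
\end{array}
\end{equation}
In both models a direct computation gives
\begin{equation}\label{drift}
\cL y=\ell uy,\qquad \cL u=\ell(1-y)-\kappa u\beta,\qquad\text{where }\ \beta=\frac{\eps+\alpha\omega^2y}{\eps+\alpha\omega^2}.
\end{equation}
The main part of the drift is thus $\ell D$, where $D=uy\,\partial_y+(1-y)\partial_u$ satisfies $DH=0$.

\section{The averaged diffusion}\label{s3}

Let $x=\log y$ and $v=\operatorname{sgn}(x)\sqrt{2(y-1-x)}$, so that $H=(u^2+v^2)/2$. The map $v\mapsto x$ is an analytic diffeomorphism of $\mathbb R$, with derivative $\phi(v)=v/(y-1)$, and
\begin{equation}\label{rot}
D=\phi^{-1}(u\partial_v-v\partial_u),\qquad \partial_y=(y\phi)^{-1}\partial_v,\qquad y^{-1}=ae^{H}.
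\end{equation}
We call a smooth function \emph{tame} if it and all its derivatives have polynomial growth. For $|v|\ge1$ we have $|y-1|\ge c$ and $y\le Cv^2$, and $dy/dv=y\phi$. Hence $y,\phi,1/\phi,a,\beta$ are tame functions of $(u,v)$.

We denote by $\langle f\rangle(h)$ the time average of $f$ on the orbit $\{H=h\}$ of $D$. The period of this orbit is $T(h)=\int_0^{2\pi}\phi(\sqrt{2h}\cos s)ds$. It is tame on $[0,\infty)$, with $T(0)=2\pi$ and $T(h)\asymp\sqrt{1+h}$. Let
\[
A(h)=\iint_{H\le h}\frac{du\,dy}{y},\quad B(h)=\iint_{H\le h}\frac{du\,dy}{y^2},\quad
\Phi(h)=\int_0^h\frac{A(s)}{B(s)}ds,\quad c_*=\Phi(\infty).
\]

\begin{lemma}\label{ident}
We have $A'=T$, $B(h)=\int_0^he^{h-s}T(s)ds$, and
\[
T\langle u^2\beta\rangle=A,\qquad T\langle yH_y^2\rangle=B,\qquad T\langle yH_{yy}\rangle=B'.
\]
\end{lemma}

\begin{proof}
Polar coordinates in $(u,v)$ show that $T\langle f\rangle$ is the derivative of $\iint_{H\le h}f\,du\,dx$ with respect to $h$. This gives $A'=T$ and, as $yH_{yy}=1/y$, the last identity. From $Du=1-y$ we get $\langle y\rangle=1$, so $\langle\beta\rangle=1$. The divergence theorem in the variables $(u,x)$ reads $T\langle F\cdot\nabla H\rangle=\iint_{H\le h}\operatorname{div}F\,du\,dx$. The fields $F=(u\beta,0)$ and $F=(0,1-e^{-x})$ give the two other averages. Finally $yH_y^2=y-2+1/y$, whence $B=B'-T$.
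\end{proof}

It follows that $A\asymp h\sqrt{1+h}$ and $B\asymp e^h-1$. So $c_*$ is finite, and $c_*-\Phi(h)\asymp h^{3/2}e^{-h}$ for $h\ge1$. Since $B<e^hA$, we have $c_*>1$. The value $c_*\approx1.68$ comes from numerical quadrature and is not used in the proofs.

The averaged diffusion is the process on $[0,\infty)$ with generator
\[
\cG q=\frac1T\big[(Bq')'-\kappa Aq'\big].
\]
Its scale and speed densities are $e^{\kappa\Phi}/B$ and $Te^{-\kappa\Phi}$. Thus $0$ is an entrance boundary, and $\infty$ is reached at a finite time $\zeta_\kappa$. For $g\in C[0,\infty]$ let
\[
q_g(h)=\int_0^h\frac{e^{\kappa\Phi(s)}}{B(s)}\int_0^sT(t)g(t)e^{-\kappa\Phi(t)}dt\,ds,\qquad G_\kappa g(h)=q_g(\infty)-q_g(h).
\]
Then $\cG q_g=g$, and $G_\kappa$ is the Green operator of the diffusion. The mean of $\zeta_\kappa$ starting from $h$ is
\begin{equation}\label{defm}
m(\kappa,h)=\int_h^\infty\frac{e^{\kappa\Phi(s)}}{B(s)}\int_0^sT(t)e^{-\kappa\Phi(t)}dt\,ds .
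\end{equation}
We write $m=m(\kappa)=m(\kappa,0)$.

\begin{lemma}\label{lemm}
The function $m$ is continuous and increasing, $m(0)=c_*$, and
\begin{equation}\label{masym}
m(\kappa)\sim\frac{3\pi\,e^{c_*\kappa}}{\kappa^2(2\log\kappa)^{3/2}}\qquad\text{as }\kappa\to\infty .
\end{equation}
Moreover, uniformly in $\kappa>0$,
\begin{align}
&q_1(h)\le c_*e^{\kappa\Phi(h)},\qquad q_1'(h)\le Cm &&(h\ge0),\label{qup}\\
&q_1(h)\ge m\exp\big(-Ckh^{3/2}e^{-h}\big)&&(h\ge1).\label{qlow}
\end{align}
\end{lemma}

\begin{proof}
The first assertions can be read from \eqref{defm}. Let $J(h)=\int_0^hTe^{-\kappa\Phi}$. Since $\Phi'(0)=1$, we have $J(1)\sim2\pi/\kappa$, while $0\le J(h)-J(1)\le A(h)e^{-\kappa\Phi(1)}$ for $h\ge1$. Up to terms which are $O(e^{(c_*-c)\kappa})$, $m$ therefore equals
\[
J(1)\int_1^\infty\frac{e^{\kappa\Phi}}{B}dh=\frac{J(1)e^{c_*\kappa}}{\kappa}\int_0^{\kappa(c_*-\Phi(1))}\frac{e^{-t}\,dt}{A(h(t/\kappa))}.
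\]
Here $h(s)$ solves $c_*-\Phi(h)=s$, so $h(s)\sim\log(1/s)$ as $s\to0$. The range $t>\sqrt\kappa$ is negligible, and by dominated convergence the last integral is equivalent to $1/A(\log\kappa)$. As $A(h)=2\int\sqrt{2(h+1+x-e^x)_+}\,dx\sim\frac23(2h)^{3/2}$, this proves \eqref{masym}.

From $J\le A$ we get $q_1'\le\Phi'e^{\kappa\Phi}$. This gives the first bound in \eqref{qup}, and the second one for $h\le1$. For $h\ge1$ we use that $Bq_1'$ increases, so that $m\ge q_1'(h)B(h)/B(h+1)$.

Finally $q_1'=\Phi'e^{\kappa\Phi}J/A$ and $J/A$ decreases. Hence $q_1$ is a concave function of $e^{\kappa\Phi}-1$, and
\[
\frac{q_1(h)}m\ge\frac{e^{\kappa\Phi(h)}-1}{e^{\kappa c_*}-1}\ge\frac{\Phi(h)}{c_*}\,e^{-\kappa(c_*-\Phi(h))},
\]
which implies \eqref{qlow}.
\end{proof}

We shall need slightly negative values of $h$. We fix a smooth positive extension of $T$ to $[-1,\infty)$, and extend $A,B,\Phi,q_g$ by their expressions as integrals from $0$ to $h$.

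\section{Important lemmas}\label{s4}

\subsection{Averaging away from the boundary}

We define
\[
z_1=\ell^{-9/10}+\omega^5,\qquad h_1=\log(1/z_1),\qquad \sigma=\inf\{t\ge0:H(X_t)>h_1\},
\]
and we work in the disc $\mathbb D=\{H\le h_1+1\}$, whose states belong to $\Sigma_2$. We use the weights
\[
W=\kappa+e^H,\qquad \rho=(H+1/k)^{1/2}.
\]
They satisfy $e^H\le CW\rho^2$ and $\omega\le CW/\ell$. On $\mathbb D$ we have $W/\ell\le C(\omega+\ell^{-1/10})$. Since $h_1\le\min(\log\ell,5\log(1/\omega))$, it follows that
\begin{equation}\label{small}
\sup_{\mathbb D}\,(1+H)^p\,W/\ell\to0\qquad\text{for every }p .
\end{equation}
We also have
\begin{equation}\label{kz}
kz_1\le C(\ell^{-9/10}+\omega^5+\omega\ell^{1/10}+\ell\omega^6)\le C\big(\ell^{-9/10}+\omega^{7/10}(1+\nu)\big),
\end{equation}
so that by \eqref{qlow}
\begin{equation}\label{trunc}
q_1(h_1-1)\ge m\,e^{-o(1+\nu)} .
\end{equation}

We write $f\lesssim\mu$ if $|f|\le C(1+H)^p\mu$ on $\mathbb D$. If $\mu$ is a positive function of $H$, we write $f=\cO(\mu)$ when, for each $i\ge0$, all derivatives of $f$ of order $i$ in $(u,v)$ are $\lesssim\rho^{-i}\mu$. Such bounds can be multiplied, and a derivative of $\cO(\mu)$ is $\cO(\mu/\rho)$. Tame functions are $\cO(1)$. Moreover $u=\cO(\rho)$, $H=\cO(\rho^2)$ and $e^H=\cO(e^H)$.

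Let $\mathcal R_s$ be the rotation group generated by $u\partial_v-v\partial_u$. If $\langle f\rangle=0$, then by \eqref{rot} the function
\[
D^{-1}f=\frac1{2\pi}\int_0^{2\pi}(s-\pi)\,(\phi f)\circ\mathcal R_s\,ds
\]
solves $D(D^{-1}f)=f$. The operator $D^{-1}$ preserves each class $\cO(\mu)$. The substitution $s\to2\pi-s$ shows that it exchanges functions even in $u$ and functions odd in $u$.

\begin{lemma}\label{aver}
Let $q$ be smooth on $[-1/(2k),h_1+2]$, with $q'>0$. Suppose that $r=q''/q'$ satisfies
\begin{equation}\label{symb}
|r^{(i)}(h)|\le C_i(2+h)^{p_i}(1+\kappa e^{-h})(h+1/k)^{-i},\qquad i\ge0 .
\end{equation}
Then there is a function $K=H+\cO(\rho^2W/\ell)$ such that, at all states with $H\le h_1$,
\begin{equation}\label{averr}
\big|\cL[q(K)]-(\cG q)(K)\big|\le C(1+H)^p\,q'(K)\,\rho^2W^3\ell^{-2}.
\end{equation}
The constants $C,p$ depend only on $R$ and on $(C_i,p_i)_{i\le10}$.
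\end{lemma}

\begin{proof}
\emph{Step 1: the correctors.} Consider the differential operator
\[
\cL_2=\ell D-\kappa u\beta\,\partial_u+y\partial_y^2+\omega\big(\tfrac12uy\,\partial_y^2-\alpha y\,\partial_u\partial_y\big).
\]
Let $\gamma=\cG q/q'=(Br+B'-\kappa A)/T$. For any $K$,
\[
\cL_2[q(K)]-(\cG q)(K)=q'(K)\big[\ell DK+\cN(K)+\omega\cM(K)\big],
\]
where
\begin{align*}
\cN(K)&=-\kappa u\beta K_u+yK_{yy}+r(K)yK_y^2-\gamma(K),\\
\cM(K)&=\tfrac12u\big(yK_{yy}+r(K)yK_y^2\big)-\alpha\big(yK_{uy}+r(K)yK_uK_y\big).
\end{align*}
By \eqref{symb}, $r^{(i)}(H)=\cO(e^{-H}W\rho^{-2i})$ and $\gamma^{(i)}(H)=\cO(W\rho^{2-2i})$. Let $F=\cO(\rho^2\mu)$ and $\tilde F=\cO(\rho^2\tilde\mu)$. By \eqref{rot} and $e^H\le CW\rho^2$,
\[
\kappa u\beta F_u,\ yF_{yy},\ yF_{uy}=\cO(W\rho^2\mu),\qquad yF_y\tilde F_y,\ yF_u\tilde F_y=\cO(e^H\rho^2\mu\tilde\mu).
\]
Hence $\cN(H)$ and $\cM(H)$ are $\cO(W\rho^2)$, and the linearization of $\cN$ at $H$,
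\[
\cN'F=-\kappa u\beta F_u+yF_{yy}+2r(H)yH_yF_y+\big(r'(H)yH_y^2-\gamma'(H)\big)F,
\]
is $\cO(W\rho^2\mu)$. If $\mu=W/\ell$, then $F=o(\min(1,\rho^2))$ by \eqref{small}. The bounds on $r^{(i)}$ and $\gamma^{(i)}$ then hold between $H$ and $H+F$, and Taylor's formula gives
\begin{equation}\label{tay}
\cN(H+F)-\cN(H)-\cN'F\lesssim W\rho^2\mu^2,\qquad \cM(H+F)-\cM(H)\lesssim W\rho^2\mu .
\end{equation}

The function $\cN(H)$ is even in $u$, and its average vanishes by Lemma \ref{ident}. So
\[
H_1=-\ell^{-1}D^{-1}\cN(H)=\cO(\rho^2W/\ell)
\]
is odd in $u$. Both $\cN'H_1$ and $\cM(H)$ are odd, so their averages vanish too, and we may define
\[
H_2=-\ell^{-1}D^{-1}\big(\cN'H_1+\omega\cM(H)\big)=\cO(\rho^2W^2/\ell^2).
\]
Let $K=H+H_1+H_2$. Then $\ell DK+\cN(K)+\omega\cM(K)$ equals
\[
\cN'H_2+\big[\cN(K)-\cN(H)-\cN'(K-H)\big]+\omega\big[\cM(K)-\cM(H)\big].
\]
By \eqref{tay} this is $\lesssim\rho^2W^3\ell^{-2}$, which proves \eqref{averr} for $\cL_2$.

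\emph{Step 2: the jumps.} Let $f=q(K)$. Along the segment described by a jump \eqref{jumps}, the point $(u,v)$ moves by $\lesssim e^H/n\lesssim\rho^2W/n$, and $\log q'(K)$ changes by $\lesssim W/n$. By \eqref{small} the segment stays in $\mathbb D$, and $y$, $\rho$, $e^H$, $W$, $q'(K)$ change along it by factors $1+o(1)$.

Write $\partial^i$ for any derivative of order $i$ in $(u,y)$, and let $\bar r=e^{-H}W$. We have $\partial^iK\lesssim\rho^{2-i}y^{-i}$ and $\rho^{-2}\le C\bar r$. So the chain rule gives $\partial^if\lesssim q'(K)(\rho/y)^i\bar r^{\,i-1}$ for $i=2,3$, and $f_{uu}\lesssim q'(K)\rho^2\bar r$. We expand the increments of $f$, with a remainder of order three for infections and removals and of order two for the other jumps. By \eqref{jumps}, \eqref{drift} and $\bar r/y\le CW$,
\begin{align*}
\cL f-\cL_2f&\lesssim\omega^2\big(y\sup|\partial^2f|+\sup|f_{uu}|\big)+n^{-1}y\sup|\partial^3f|\\
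&\lesssim q'(K)\rho^2\big(\omega^2W+\omega W^2/\ell\big),
\end{align*}
the suprema being taken over the segments. Since $\omega\le CW/\ell$, the proof is complete.
\end{proof}

We say that $g$ is \emph{admissible} if it is smooth and positive on $[-1,\infty)$, constant near infinity, and independent of $\eps$.

\begin{lemma}\label{lemsymb}
If $g$ is admissible, then $q_g$ satisfies \eqref{symb}, with constants depending only on $g$.
\end{lemma}

\begin{proof}
Let $\bar J(h)=\int_0^1(Tge^{-\kappa\Phi})(th)\,dt$. Then
\[
q_g''/q_g'=\kappa\Phi'+(\log(h/B))'+(\log\bar J)'.
\]
The functions $e^h\Phi'$ and $(\log(h/B))'$ are tame, so only the last term needs attention. For $-1/(2k)\le h\le1$ we have $\bar J\ge c(1+kh_+)^{-1}$ and
\[
|\bar J^{(i)}|\le C_ik^i\int_0^1t^ie^{-c\kappa th_+}dt\le C_ik^i(1+kh_+)^{-i-1}.
\]
Hence $|(\log\bar J)^{(i+1)}|\le C_i(h+1/k)^{-i-1}\le C_ik(h+1/k)^{-i}$ there. For $h\ge1$ we have $h\bar J\ge c/k$, while $|(h\bar J)^{(i)}|\le C_ih^{p_i}k^{i-1}e^{-\kappa\Phi(1)}$ for $i\ge1$. So the derivatives of $\log\bar J$ have polynomial growth on $[1,\infty)$, uniformly in $\kappa$.
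\end{proof}

\begin{lemma}\label{green}
Let $g$ be admissible. There exist $\delta=o(1)$ and $0\le\eta\le C\nu+o(1)$, with $C$ depending only on $R$ and $g$, such that from any state of energy $h\le h_1$,
\[
e^{-\eta}\big[q_g(h_1-1)-q_g(h+\delta)\big]\le\E\int_0^\sigma g(H(X_t))dt\le e^{\eta}\big[G_\kappa g(h)+\delta m\big].
\]
\end{lemma}

\begin{proof}
For constants $C_0,p_0$ to be chosen, let
\[
\Psi(h)=C_0\ell^{-2}\int_0^h(2+s)^{p_0}e^{-s}(\kappa+e^s)^3ds,\qquad q_\pm(h)=\int_0^hq_g'(s)e^{\pm\Psi(s)}ds .
\]
Then $q_\pm''/q_\pm'=q_g''/q_g'\pm\Psi'$. Whatever $C_0$ and $p_0$, \eqref{small} shows that $|\Psi^{(i+1)}|\le1+\kappa e^{-h}$ for $i\le10$, $h\le h_1+2$ and small $\eps$. By Lemma \ref{lemsymb}, Lemma \ref{aver} applies to $q_\pm$ and gives functions $K_\pm$. The constants $C,p$ in \eqref{averr} do not depend on $C_0,p_0$. Moreover
\begin{equation}\label{Gq}
\cG q_\pm=e^{\pm\Psi}g\pm\frac BT\Psi'q_\pm' .
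\end{equation}

Where $H\ge1/k$, we have $K_\pm\asymp\rho^2$ and
\[
(B\Psi'/T)(K_\pm)\ge cC_0(1+H)^{p_0-2}\rho^2W^3\ell^{-2}.
\]
We choose $p_0=p+2$ and $C_0=C/c$, so that the last term in \eqref{Gq} dominates the error \eqref{averr}. Where $H\le1/k$, the derivative $q_\pm'(K_\pm)$ is bounded. There $\Psi(K_\pm)$, the last term in \eqref{Gq} and the error \eqref{averr} are all $O(k^2/\ell^2)=o(1)$. Since $K_\pm-H=o(1)$, we conclude that on $\{H\le h_1\}$
\[
\cL[q_+(K_+)]\ge(1-o(1))\,g(H),\qquad \cL[q_-(K_-)]\le(1+o(1))\,g(H).
\]

We now apply Dynkin's formula at $\sigma$, which is the exit time from a finite set and has a finite mean. At that time $h_1-1\le K_\pm\le h_1+2$. On $[-1/(2k),h_1+2]$ we have
\[
|\Psi|\le C\ell^{-2}\big(k^3+h_1^{p_0}e^{2h_1}\big)\le C\nu+o(1),
\]
so the increments of $q_\pm$ and of $q_g$ differ by a factor of at most $e^{C\nu+o(1)}$. This gives the lower bound, which is trivial when its bracket is negative. It also gives the upper bound, because $q_g(K_+)=q_g(H)+o(m)$ by \eqref{qup}.
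\end{proof}

\subsection{The process near the boundary}

In this subsection $(i_0,\Lambda)$ is one of the following two pairs.
\begin{description}
\item[(I)] $i_0=\lfloor\nu\rfloor$ and $\Lambda=\log(1/\eps)$.
\item[(II)] $i_0=0$ and $\Lambda=\log N$, under the additional hypothesis $\eps\log^6N\to0$.
\end{description}
In both cases
\begin{equation}\label{Lam}
\sum_{i_0<i\le3N+1}\frac1i\le C\Lambda,\qquad \frac{k\Lambda^3}{\ell}\to0 .
\end{equation}
Let $U=\Sigma_3\cap\{I>i_0\}$, and let $\theta$ be the exit time from this finite set.

In model \eqref{model}, $S+I$ increases by one at rate $\eps N$ and decreases by one at a rate of at least $\eps(S+I)$. Hence $\cL\,2^{S+I}\le N^24^N$. Starting from $\Sigma_2$, any stopping time $\xi\le\theta$ therefore satisfies
\begin{equation}\label{over}
\PP(X_\xi\notin\Sigma_3)\le2^{-N}(1+N^2\E\xi).
\end{equation}
In the SIRS model the left hand side is zero.

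The next lemma says that the process cannot survive for long without visiting the set $\cT=\{|u|\le2,\ y\le2\}$, which contains the troughs between epidemics.

\begin{lemma}\label{clock}
For any initial state in $U$ and any stopping time $\xi\le\theta$,
\[
\E\xi\le C\Lambda\Big(\frac1\ell+\E\int_0^\xi\mathbf 1_\cT(X_t)dt\Big).
\]
\end{lemma}

\begin{proof}
Let $F_\pm(I)=\sum_{i_0\le i<I}d_i^\pm$, where
\[
d_i^-=\frac1{i+1},\qquad d_i^+=\omega\sum_{i_0<j\le i}\frac{(1+\omega)^{j-i-1}}{j}.
\]
By \eqref{Lam}, $0\le F_\pm\le C\Lambda$. Writing $i=j+(i-j)$ and using $(1+\omega)^{i-j}\ge\omega(i-j)$, we also get $i\,d_i^\pm\le C\Lambda$. On $U$ we have $\cL F_\pm=nI[(1+\omega u)d^\pm_I-d^\pm_{I-1}]$ and $(1+\omega)d_I^+-d^+_{I-1}=\omega/I$. Therefore
\[
\cL F_-\le\ell u,\qquad \cL F_+=\ell\big[1+(u-1)Id_I^+\big].
\]
Let $\psi(u)=\frac3{32}\int_{-\infty}^u(4-s^2)_+ds$. This function increases from $0$ to $1$, and
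\[
\psi(u)(1-u)_++(1-\psi(u))(1+u)_+\le C\psi'(u).
\]
For a large constant $M$, let $\bar F=M\Lambda-F_+-F_-\in[M\Lambda/2,M\Lambda]$ and $\chi=F_-+\psi\bar F$. Only infections change both $\psi$ and $\bar F$, so
\[
\cL\chi=(1-\psi)\cL F_--\psi\,\cL F_++\bar F\cL\psi+O(\omega\Lambda).
\]
Also $\cL\psi=\psi'\cL u+O(\omega^2(1+y))=\psi'\cL u+O(1)$. Hence, with $C$ independent of $M$,
\[
\ell^{-1}\cL\chi\le-1+o(1)+\psi'(u)\big[C\Lambda+\bar F\,(1-y+C\omega(1+y))\big].
\]
For $M$ large, the bracket is negative when $y>2$. Thus $\cL\chi\le\ell(-\frac12+C\Lambda\mathbf 1_\cT)$ and $0\le\chi\le C\Lambda$. Dynkin's formula concludes the proof.
\end{proof}

\begin{lemma}\label{lemZ}
On $U$, the jump of $Z$ is $\pm\frac an(1+O(y))$ for an infection or a removal, and $O(Z/n)$ otherwise. Moreover
\[
|\cL Z|\le Ck(1+H)^2Z,\qquad \cL\sqrt Z\le-\frac{a}{32\sqrt Z}+Ck(1+H)^2\sqrt Z .
\]
\end{lemma}

\begin{proof}
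As $\omega|u|\le C$, the function $a$ changes along a jump by a factor $1+O(1/n)$. Since $Z=ya$ and $y\ge1/n$, the first claim follows.

The drift \eqref{drift} contributes $\kappa u^2\beta Z$ to $\cL Z$. The second derivatives of $Z$ in $(u,y)$ are $O(a(1+y)(1+u^2))$, and $|Z_{uu}|\le(1+u^2)Z$. By \eqref{jumps} the Taylor remainder is $O((1+y)(1+u^2)Z)$, and the bound on $\cL Z$ follows.

We have $\sqrt{1+t}\le1+t/2-\mathbf 1_{\{t\le0\}}t^2/8$ for $t\ge-1$. If $y\le1/2$, a removal decreases $Z$ by at least $a/(2n)$, so that
\[
\cL\sqrt Z\le\frac{\cL Z}{2\sqrt Z}-\frac{ya^2}{32Z^{3/2}}=\frac{\cL Z}{2\sqrt Z}-\frac{a}{32\sqrt Z}.
\]
If $y>1/2$, we use only $\cL\sqrt Z\le\cL Z/(2\sqrt Z)$ and $a/\sqrt Z\le2\sqrt Z$.
\end{proof}

\begin{lemma}\label{kill}
Let $z\le z'$, with $z'\to0$ and $\log(1/z')\le C\Lambda$. Let $\xi$ be the exit time from $U'=U\cap\{Z\le z'\}$. Suppose that either $k\Lambda^3z'\to0$, or $U'\cap\cT=\emptyset$. Then, from any state of $U$ with $Z\le z$,
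\[
\PP(\xi<\theta)\le\sqrt{z/z'}+o(1),\qquad \E\xi\le C\Lambda(z'+1/\ell),\qquad \E\int_0^\xi\frac{a}{\sqrt Z}(X_t)\,dt\le C\sqrt{z'} .
\]
\end{lemma}

\begin{proof}
Call $Y$ the last expectation, which is finite. On $U'$ we have $(1+H)^2\sqrt Z\le C\Lambda^2\sqrt{z'}$, and on $\cT$ we have $a\ge e^{-3}$. Lemmas \ref{lemZ} and \ref{clock} give
\[
\E\sqrt{Z(X_\xi)}+\frac Y{32}\le\sqrt z+Ck\Lambda^2\sqrt{z'}\,\E\xi,\qquad \E\xi\le C\Lambda\big(1/\ell+\sqrt{z'}\,Y\big).
\]
The term $\sqrt{z'}\,Y$ can be omitted if $U'\cap\cT=\emptyset$. Under either hypothesis we deduce, with \eqref{Lam}, that $\E\sqrt{Z(X_\xi)}+Y/64\le\sqrt z+o(\sqrt{z'})$. Since $Z(X_\xi)>z'$ on $\{\xi<\theta\}$, the three bounds follow.
\end{proof}

\begin{lemma}\label{last}
We take the pair {\rm(I)}.
\begin{description}
\item[a)] From any state of $U$ with $Z\le z_1$, there is a stopping time $\xi\le\theta$ such that $\E\xi=o(1)$ and $\PP(\xi<\theta)=o(1)$.
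\item[b)] From any state of $\Sigma_2$ with $Z\le z_1$, there is a stopping time $\xi^*$, with $\E\xi^*=o(1)$, at which $I=0$ or the process is in $\Sigma_2$. The probability that $I=0$ at $\xi^*$ is at least $(1-o(1))e^{-3R\nu}$.
\end{description}
\end{lemma}

\begin{proof}
a) We apply Lemma \ref{kill} with $z=z_1$ and $z'=\Lambda z_1$. If $\ell\le\omega^{-5}$, then $k\Lambda^4z_1\to0$, by the first inequality in \eqref{kz} and $\ell\ge c\Lambda^5$. If $\ell>\omega^{-5}$, then $z'=o(\omega^4)$. On $U\cap\cT$, however, $Z\ge e^{-3}\nu/n\ge c\,\omega^4$, so $U'\cap\cT=\emptyset$.

b) We first wait until $\xi$, taking $\xi=0$ if $I\le i_0$ initially. By a) and \eqref{over}, with probability $1-o(1)$ the process is then in $\Sigma_3\cap\{I\le i_0\}$. In that case, unless $I=0$ already, we wait for extinction or for the next infection, whichever comes first. Let $(\hat S,\hat I)$ be the process without infections, in the original time scale. Then $\E[\hat S(t)\hat I(t)]\le3Ni_0e^{-t}$, by independence in model \eqref{model} and because $\hat S\le N$ in the SIRS model. By Jensen's inequality, extinction comes first with probability
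\[
\E\exp\Big(-\frac RN\int_0^\infty\hat S\hat I\,dt\Big)\ge e^{-3Ri_0}.
\]
Finally, in all cases where we still have $I>0$, we wait until the process is in $\Sigma_2$. This defines $\xi^*$.

We bound the last two waiting times in the original time scale. Outside $\Sigma_2$ the drift of $S+I$ is at most $-\eps N$, so the mean time to return to $\Sigma_2$ is at most $(S+I-2N)/(\eps N)$. By \eqref{over}, the event $\{X_\xi\notin\Sigma_3\}$ thus contributes $o(1)$. If $1\le I\le i_0$ at $\xi$, the first wait has mean at most $i_0$, and the second at most $1/\eps+i_0$. This case requires $N\ge\eps^{-3}$, and then $2i_0+1/\eps=o(n)$. In the remaining cases there is no wait, because $\xi<\theta$ implies $X_\xi\in\mathbb D$.
\end{proof}

\section{Main result on the extinction time}\label{s5}

\begin{theorem}\label{main}
In both models there is a constant $C$, depending only on $R$, such that under Assumption \ref{ass}
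\[
\Big|\log\frac{\E\tau}{n\,m(\kappa,h_0)}\Big|\le CN\eps^3+o(1).
\]
\end{theorem}

\begin{proof}
We may assume that either $\kappa$ is bounded, in which case $\nu\to0$, or $\kappa\to\infty$. In the second case $m(\kappa,h_0)\sim m$, by \eqref{masym} and \eqref{qup}. We use Lemma \ref{green} with $g=1$.

\emph{Lower bound.} Since $\tau\ge n\sigma$, we get from \eqref{trunc}
\[
\E\tau/n\ge e^{-\eta}\big[m\,e^{-o(1+\nu)}-q_1(h_0+o(1))\big].
\]
If $\kappa$ is bounded, the bracket is $m(\kappa,h_0)+o(1)$. If $\kappa\to\infty$, its first term is $e^{(c_*-o(1))\kappa}$, and its second term is at most $c_*e^{\kappa\Phi(h_0+1)}$, which is negligible in comparison.

\emph{Upper bound.} Starting from $\Sigma_2$, call an attempt the succession of the time $\sigma$ and of the time $\xi^*$ of Lemma \ref{last}. Its mean duration is at most $e^\eta m(1+o(1))$. It ends with extinction with probability at least $\pi_\eps=(1-o(1))e^{-3R\nu}$, and otherwise it ends in $\Sigma_2$. By the strong Markov property,
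\[
\bar m:=\sup_{\Sigma_2}\E\tau/n\le\pi_\eps^{-1}e^\eta m(1+o(1)).
\]
This is the desired bound if $\kappa\to\infty$. If $\kappa$ is bounded, then $\pi_\eps\to1$, and
\[
\E\tau/n\le\E\sigma+o(1)+(1-\pi_\eps)\bar m\le m(\kappa,h_0)+o(1).\qedhere
\]
\end{proof}

The sequence $N(\eps)$ is arbitrary. Hence, if the process starts from the state nearest to the equilibrium, the term $o(1)$ is uniform over all $N\ge\eps^{-3/2}\log^5(1/\eps)$.

\begin{theorem}\label{law}
In both models the following holds.
\begin{description}
\item[a)] If $\kappa\to\kappa_0\in[0,\infty)$, then $\tau/n$ converges in law to the explosion time $\zeta_{\kappa_0}$ of the averaged diffusion started from $h_0$.
\item[b)] If $\kappa\to\infty$ and $N\eps^3\to0$, then $\tau/(n\,m(\kappa))$ converges in law to an exponential variable of mean one.
\end{description}
\end{theorem}

\begin{proof}
In both cases $\nu\to0$, so $i_0=0$ in the pair (I). We repeat the argument of successive attempts, with part a) of Lemma \ref{last} in place of part b). This gives, uniformly on $U$, $\E\theta\le(1+o(1))m$, and then $\E(\theta-\sigma)=o(m)$. Since $m\le c_*e^{c_*\kappa}=e^{o(N)}$, \eqref{over} shows that $\PP(\tau\ne n\theta)\to0$ for our initial state. So it suffices to study $\theta$.

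Let $\Gamma f=\E\int_0^\theta f(X_t)dt$, as a function of the initial state in $U$. We claim that for each $g\in C[0,\infty]$,
\begin{equation}\label{op}
\sup_U\big|\Gamma(g\circ H)-(G_\kappa g)\circ H\big|=o(m).
\end{equation}
Both operators have norm at most $2m$, and differences of admissible functions are dense in $C[0,\infty]$. So we may take $g$ admissible. By \eqref{trunc}, $G_\kappa g(h_1-1)=o(m)$. Where $H>h_1$, both terms in \eqref{op} are therefore $o(m)$. Where $H\le h_1$, the claim follows from Lemma \ref{green}, \eqref{qup} and $\E(\theta-\sigma)=o(m)$.

We now use Kac's moment formula $\E\theta^j=j!\,\Gamma^j1$.

a) The kernel of $G_\kappa$ increases with $\kappa$, so $\|G_\kappa-G_{\kappa_0}\|=|m(\kappa)-m(\kappa_0)|\to0$. By \eqref{op} and induction on $j$, $\E\theta^j\to j!\,G_{\kappa_0}^j1(h_0)=\E\zeta_{\kappa_0}^j$. These moments are at most $j!\,m(\kappa_0)^j$, so they determine the law.

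b) Take $g$ continuous with compact support, with $0\le g\le1$ and $g=1$ on $[0,h_0+1]$. We have $G_\kappa(1-g)\le c_*e^{\kappa(c_*-\Phi(1))}=o(m)$, and $q_1=o(m)$ on the support of $g$. By \eqref{op}, $\Gamma(g\circ H)\ge(1-o(1))\,m\,g\circ H$ on $U$. Iterating, we get $\Gamma^j1\ge(1-o(1))m^j$ at the initial state. Also $\Gamma^j1\le(1+o(1))m^j$. Hence $\E(\theta/m)^j\to j!$ for every $j$.
\end{proof}

\section{Main result on the exit position}\label{s6}

Near the boundary, $\ell Z$ behaves like a critical Feller diffusion. Its clock runs only during the troughs, at a speed proportional to $e^{-u^2/2}$. Extinction takes many troughs, so it occurs at a nearly uniform phase of that clock. The proof below expresses this through test functions.

\begin{theorem}\label{exit}
Suppose that $\eps\log^6N\to0$. Then in both models
\[
\frac{R\,S(\tau)/N-1}{\sqrt{(R-1)\eps}}
\]
converges in law to a standard normal variable.
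\end{theorem}

\begin{proof}
Let $u^*$ be the variable in the statement, and let $\mathsf F$ be the standard normal distribution function. It suffices to show that $\E e^{2\pi\mathrm ij\mathsf F(u^*)}\to0$ for each integer $j\neq0$, for then $\mathsf F(u^*)$ is asymptotically uniform on $[0,1]$. We fix $j$ and set $\lambda=j\sqrt{2\pi}/e$.

We use the pair (II). Fix $M>2$, let $w=\ell Z$, and let $U'$ and $\xi$ be as in Lemma \ref{kill}, with $z=M/\ell$ and $z'=M^2/\ell$. That lemma applies, by \eqref{Lam}. The constants below may depend on $j$ and $M$. On $U'$ we have $w(1+H)^2\le C\Lambda^2$.

\emph{Step 1: the phase.} Let
\[
Q=1+\big(e^{2\pi\mathrm ij\mathsf F(u)}-1\big)e^{-y}.
\]
Then $|Q|\le1$, and $Q=e^{2\pi\mathrm ij\mathsf F(u)}$ when $y=0$. We have $|u(e^{2\pi\mathrm ij\mathsf F(u)}-1)|\le Ce^{-u^2/2}$ and $|Q-e^{2\pi\mathrm ij\mathsf F(u)}|\le2y$. Hence
\[
DQ=\mathrm i\lambda a(1-y)e^{2\pi\mathrm ij\mathsf F(u)}-uye^{-y}\big(e^{2\pi\mathrm ij\mathsf F(u)}-1\big)=\mathrm i\lambda aQ+O(Z).
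\]
The function $u\beta Q_u$ is bounded, and the second derivatives of $Q$ are $O(e^{-y})$. So on $U'$
\begin{equation}\label{LQ}
\cL Q=\mathrm i\lambda\ell aQ+O(k).
\end{equation}

\emph{Step 2: the radial part.} By Lemma \ref{lemZ}, the jumps of $w$ are $O(\omega)$, and $\cL w=O(k\Lambda^2)$ on $U'$. Summing over the possible jumps, we also get on $U'$
\begin{align*}
\tfrac12\sum\text{rate}\cdot(\Delta w)^2&=\ell aw(1+\omega u/2)+O(w^2(1+y))=\ell aw+O(k\Lambda^2),\\
\sum\text{rate}\cdot|\Delta w|\,|\Delta Q|&\le Cw(1+y)=O(\Lambda^2).
\end{align*}
With \eqref{LQ} and $\ell\omega\le Ck$, it follows that for each fixed smooth function $f$ on $[0,\infty)$,
\begin{equation}\label{LQf}
\cL[Qf(w)]=\ell aQ\,\big(wf''(w)+\mathrm i\lambda f(w)\big)+O(k\Lambda^2)\qquad\text{on }U'.
\end{equation}
Consider
\[
b(w)=\int_0^\infty e^{\mathrm i\lambda wt}\,t^{-2}e^{-1/t}dt .
\]
This is the Fourier transform of a probability density. So $b$ is continuous, $|b|\le1$, $b(0)=1$, and $b(w)\to0$ as $w\to\infty$. For $w>0$ we can write $b(w)=\int_0^\infty e^{\mathrm i\lambda s}\partial_s(e^{-w/s})ds$, which shows that $b$ is smooth there. Since $(\partial_s-w\partial_w^2)e^{-w/s}=0$, an integration by parts gives $wb''+\mathrm i\lambda b=0$. We fix $\delta>0$ and take $f(w)=b(w+\delta)$. Then
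\[
|wf''+\mathrm i\lambda f|\le\frac{|\lambda|\delta}{w+\delta}\le|\lambda|\sqrt{\delta/w}.
\]
By \eqref{LQf}, Lemma \ref{kill} and \eqref{Lam}, from any state of $U$ with $w\le M$,
\begin{equation}\label{mart}
\big|\E[Qf(w)](X_\xi)-[Qf(w)](X_0)\big|\le|\lambda|\sqrt{\delta\ell}\;\E\int_0^\xi\frac a{\sqrt Z}\,dt+O(k\Lambda^2)\,\E\xi\le C\sqrt\delta+o(1),
\end{equation}
where $C$ does not depend on $\delta$.

\emph{Step 3: conclusion.} Initially $w\to\infty$. Consider the first time at which $w\le M$, which is finite by Theorem \ref{main}. Just before it we have $H\le\log\ell$, hence $S+I\le N/R+o(N)$. At that time the process is therefore in $\Sigma_2$, and $M-1\le w\le M$. We restart it there.

By Lemma \ref{kill} and \eqref{over}, $\xi$ is the extinction time with probability at least $1-M^{-1/2}-o(1)$. On that event $Qf(w)=b(\delta)e^{2\pi\mathrm ij\mathsf F(u^*)}$ at time $\xi$. From \eqref{mart} we obtain
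\[
|b(\delta)|\,\limsup_{\eps\to0}\big|\E e^{2\pi\mathrm ij\mathsf F(u^*)}\big|\le\sup_{w\ge M-1}|b(w)|+2M^{-1/2}+C\sqrt\delta .
\]
We let $\delta\to0$, and then $M\to\infty$.
\end{proof}

\section{Application to the critical community size}\label{s7}

In this section the process starts from the state nearest to the endemic equilibrium. Given $t>0$, we ask how large the community must be for the infection to persist on average during $t$ lifetimes, or $t$ periods of immunity in the SIRS model. By Lemma \ref{lemm}, the equation $\kappa\,m(\kappa)=Rt$ has a unique root $\kappa_t>0$. We set
\[
N_c=\frac{\kappa_t}{(R-1)\eps^2}.
\]

\begin{corollary}
In both models, under Assumption \ref{ass}, the following holds.
\begin{description}
\item[a)] If $\limsup N/N_c<1$, then $\limsup\eps\E\tau<t$. If $\liminf N/N_c>1$, then $\liminf\eps\E\tau>t$.
\item[b)] If $N\eps^2\to0$, then $\E\tau\sim c_*N\eps(1-1/R)$.
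\item[c)] If $N\eps^2\to\infty$ and $N\eps^3\to0$, then
\[
\E\tau\sim\frac{3\pi}{R\,\eps}\,\frac{e^{c_*\kappa}}{\kappa\,(2\log\kappa)^{3/2}} .
\]
\end{description}
Moreover, for each fixed small $\eps$, the lower and upper limits of $N^{-1}\log\E\tau$ as $N\to\infty$ both lie within $C\eps^3$ of $c_*(R-1)\eps^2$.
\end{corollary}

\begin{proof}
Since $\eps n\sim\kappa/R$, Theorem \ref{main} reads $\eps\E\tau=R^{-1}\kappa\,m(\kappa)\,e^{O(\eps\kappa)+o(1)}$. Statements a), b) and c) follow from Lemma \ref{lemm}. For the last statement we use the uniformity in $N$ noted after Theorem \ref{main}, together with \eqref{masym} and $\kappa/N=(R-1)\eps^2+O(\eps^3)$.
\end{proof}

The last statement gives the large deviation exponent of the introduction:
\[
V=c_*(R-1)\eps^2+O(\eps^3).
\]

Two ranges of population sizes are not fully covered. We say nothing about $N<\eps^{-3/2}\log^5(1/\eps)$; at $N\asymp\eps^{-3/2}$ one expects extinction within a bounded number of oscillations, so that averaging no longer applies. When $N\eps^3$ does not tend to zero, Theorem \ref{main} gives the exponent but not the prefactor, and we have not proved the exponential limit law.

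\begin{thebibliography}{99}
\bibitem{AB} H. Andersson and T. Britton. Stochastic epidemics in dynamic populations: quasi-stationarity and extinction. \emph{J. Math. Biol.} 41:559--580, 2000.
\bibitem{AD} H. Andersson and B. Djehiche. A threshold limit theorem for the stochastic logistic epidemic. \emph{J. Appl. Probab.} 35:662--670, 1998.
\bibitem{BBT} F. Ball, T. Britton and P. Trapman. An epidemic in a dynamic population with importation of infectives. \emph{Ann. Appl. Probab.} 27:242--274, 2017.
\bibitem{BC} F. Ball and D. Clancy. Asymptotic persistence time formulae for multitype birth--death processes. \emph{J. Appl. Probab.} 60, 2023.
\bibitem{Bar} M. S. Bartlett. Measles periodicity and community size. \emph{J. Roy. Statist. Soc. A} 120:48--70, 1957.
\bibitem{BG} P. H. Baxendale and P. E. Greenwood. Sustained oscillations for density dependent Markov processes. \emph{J. Math. Biol.} 63:433--457, 2011.
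\bibitem{Five} T. Britton, T. House, A. L. Lloyd, D. Mollison, S. Riley and P. Trapman. Five challenges for stochastic epidemic models involving global transmission. \emph{Epidemics} 10:54--57, 2015.
\bibitem{BP} T. Britton and E. Pardoux. Stochastic epidemics in a homogeneous community. arXiv:1808.05350.
\bibitem{CCM} J.-R. Chazottes, P. Collet and S. M\'el\'eard. Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes. \emph{Probab. Theory Related Fields} 164:285--332, 2016.
\bibitem{Cl} D. Clancy. Quasistationarity and extinction for population processes. arXiv:2412.07398.
\bibitem{CT} D. Clancy and E. Tjia. Approximating time to extinction for endemic infection models. arXiv:1707.02758.
\bibitem{DH} O. Diekmann and J. A. P. Heesterbeek. \emph{Mathematical Epidemiology of Infectious Diseases}. Wiley, 2000.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, third edition. Springer, 2012.
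\bibitem{HG} O. A. van Herwaarden and J. Grasman. Stochastic epidemics: major outbreaks and the duration of the endemic period. \emph{J. Math. Biol.} 33:581--601, 1995.
\bibitem{KM} A. Kamenev and B. Meerson. Extinction of an infectious disease: a large fluctuation in a nonequilibrium system. \emph{Phys. Rev. E} 77:061107, 2008.
\bibitem{Ku} H. J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.
\bibitem{Nas} I. N{\aa}sell. On the time to extinction in recurrent epidemics. \emph{J. Roy. Statist. Soc. B} 61:309--330, 1999.
\bibitem{PS17} E. Pardoux and B. Samegni-Kepgnou. Large deviation principle for epidemic models. \emph{J. Appl. Probab.} 54:905--920, 2017.
\bibitem{PS18} E. Pardoux and B. Samegni-Kepgnou. Large deviations of the exit measure through a characteristic boundary for a Poisson driven SDE. arXiv preprint, August 2018.
\bibitem{PK} M. Parker and A. Kamenev. Extinction in the Lotka--Volterra model. \emph{Phys. Rev. E} 80:021129, 2009.
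\bibitem{SS} I. B. Schwartz and H. L. Smith. Infinite subharmonic bifurcation in an SEIR epidemic model. \emph{J. Math. Biol.} 18:233--253, 1983.
\end{thebibliography}

\end{document}
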